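\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\mathfrak{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Rep}{\mathrm{Rep}^{\kappa}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Aut}{\mathrm{Aut}^{\otimes}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\RSp}{\mathbb{R}\mathit{Sp}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\sset}{\mathsf{sSet}}
\newcommand{\dgcl}{\mathsf{dgCat}^{\geq 0}_{cl}}
\newcommand{\dgk}{\mathsf{dgCat}^{\kappa}}
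\newcommand{\Tan}{\mathsf{Tan}^{\kappa}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator*{\colim}{colim}

\title{Rational Homotopy Theory and Differential Graded Categories\\ without Finiteness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moriya proved a Sullivan--de Rham equivalence between closed tensor dg-categories and fiberwise rational spaces with finite fundamental group and finite dimensional higher homotopy groups. We remove both finiteness conditions by admitting local systems of infinite rank. The resulting dg-category with its fiber functor recovers the fiberwise rationalization of any pointed connected space, and we characterize the dg-categories that occur. The base point can be dropped exactly when the fundamental group is torsion-free. For spaces with finitely generated fundamental group, we show that Moriya's conditions are necessary if only local systems of finite rank are used.
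\end{abstract}

\begin{center}
\textit{Keywords: rational homotopy theory, fiberwise rationalization,\\ dg-category, local system, minimal model.}
\end{center}

\section{Introduction}

A connected space is \emph{fiberwise rational} if its homotopy groups $\pi_n$, $n\geq2$, are $\Q$-vector spaces. Every connected space $K$ has a map to such a space which is an isomorphism on $\pi_1$ and induces $\pi_n(K)\to\pi_n(K)\otimes\Q$ for $n\geq 2$. This is the \emph{fiberwise rationalization} of Bousfield and Kan \cite{BK}. If $K$ is simply connected and its homotopy groups have finite rank, Sullivan's theory \cite{Sul,BG} recovers it from the algebra of polynomial forms on $K$.

Moriya \cite{M1} replaced this algebra by a closed tensor dg-category. Its objects are the rational local systems of finite rank on $K$, and its morphisms are polynomial forms with local coefficients. He obtained an equivalence of homotopy categories under two hypotheses: $\pi_1$ is finite, and each $\pi_n$ is finite dimensional. In \cite{M2} he showed that for general $K$ this dg-category corresponds to To\"en's schematization \cite{To}. He also extended the equivalence to algebraically good fundamental groups, by attaching the group to the dg-category as an extra datum. The condition on the $\pi_n$ remains in that result.

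In this paper we remove both hypotheses. The only change to the construction is that the bound on the ranks of the local systems may be an uncountable cardinal. We need no extra datum, and no topology on the complexes of morphisms.

\subsubsection{Main results}

Fix a strong limit cardinal $\kappa$, that is, an infinite cardinal such that $\lambda<\kappa$ implies $2^\lambda<\kappa$. A set or a vector space is \emph{$\kappa$-small} if its cardinality, respectively its dimension, is less than $\kappa$. Let $\sset_*^{\kappa}$ be the category of pointed connected simplicial sets for which the group $\pi_1$ and the vector spaces $\pi_n\otimes\Q$, $n\geq2$, are $\kappa$-small. Let $\sset_*^{\kappa\Q}$ be the full subcategory of fiberwise rational ones.

We write $T(K)=T^\kappa(K)$ for the dg-category of $\kappa$-small local systems on $K$, $\Sp$ for the right adjoint of $T$, and $\Sp_0$ for the component of $\Sp$ containing the base point. The category $\Tan$ of Tannakian dg-categories is defined by three intrinsic conditions (Definition \ref{tann}).

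\begin{thm}[Theorem \ref{main}]\label{A}
\textup{(1)} The functor $T$ induces an equivalence
\[
\Ho(\sset_*^{\kappa\Q})\simeq\Ho(\Tan)^{op}.
\]
\textup{(2)} For $K\in\sset_*^\kappa$, the unit $K\to\RSp_0T(K)$ is a fiberwise rationalization.\\
\textup{(3)} For $K\in\sset_*^\kappa$, a cofibrant model of $T(K)$ is obtained from one of $T(K(\pi_1K,1))$ by freely adjoining, for each $n\geq2$, one morphism of degree $n$ from $\one$ to the $\pi_1K$-module $\pi_n(K)\otimes\Q$.
\end{thm}

For $\kappa=\aleph_0$, parts (1) and (2) are \cite[Theorem 3.3.1]{M1}. Every pointed connected simplicial set lies in $\sset_*^\kappa$ for some $\kappa$, so the theorem applies to all of them. The choice $\kappa=\beth_\omega$ already covers all countable complexes. The proof rests on three observations.
\begin{itemize}
\item The generators of a Sullivan model are dual to the homotopy groups, and this forces the finite type condition. Adjoining a morphism $\one\to V$ involves no dual, and the Hirsch lemma then holds for $V$ of any dimension (Lemma \ref{hirsch}).
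\item For infinite $G$, the category of representations is not in general a model of $K(G,1)$, since it lacks the higher cohomology of $G$. We correct it by adjoining a non-closed section of the augmentation $\Q[G]\to\Q$. This creates the cohomology, while the space of such sections is contractible (Proposition \ref{base}).
\item The functors of the coefficient module which appear in the construction of a model are representable (Lemma \ref{rep}). The representing modules are the homotopy groups.
\end{itemize}

One may ask whether the base point, or the infinite ranks, can be avoided. The next two results answer these questions.

\begin{thm}[Theorem \ref{unpointed}]\label{B}
For $K\in\sset_*^\kappa$, the components of $\RSp\,T(K)$ correspond bijectively to the conjugacy classes of continuous homomorphisms $\Gal(\overline\Q/\Q)\to\pi_1K$. If $K$ is fiberwise rational, the map of unpointed homotopy classes $[L,K]\to[T(K),T(L)]$ is injective for all $L$. It is bijective for all $L$ if and only if $\pi_1K$ is torsion-free.
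\end{thm}

The connectivity of $\RSp$ on Tannakian dg-categories was left open in \cite[\S3.3]{M1}. Theorem \ref{B} shows that it fails for every nontrivial finite fundamental group.

\begin{thm}[Theorem \ref{sharp}]\label{C}
Let $\kappa=\aleph_0$, and let $K$ be pointed and connected with $\pi_1K$ finitely generated. The unit $K\to\RSp_0T(K)$ is a fiberwise rationalization if and only if $\pi_1K$ is finite and $\pi_nK$ has finite rank for all $n\geq2$.
\end{thm}

\subsubsection{Relation with other algebraic models}

G\'omez-Tato, Halperin and Tanr\'e \cite{GHT} treat arbitrary fundamental groups. Their models are local systems of dg-algebras over a given $K(\pi,1)$, and the higher homotopy groups must be finite dimensional. Quillen's theory \cite{Qu} has no finite type condition and can be applied equivariantly to the universal covering, but then the group is again part of the data.

Raptis and Rivera \cite{RR}, building on Goerss \cite{Go}, use simplicial coalgebras and impose no finiteness condition. They prove that the chains functor is homotopically fully faithful over an algebraically closed field, and over a perfect field they identify the derived unit with a map to homotopy fixed points of the Galois group. Theorem \ref{B} reflects the same Galois phenomenon. Theorem \ref{A} concerns different algebraic objects, and it also gives the essential image and minimal models.

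Approaches through finite dimensional representations \cite{To,Pr,M2,Iw} lead to schematic or pro-algebraic homotopy types, whose fundamental group is a pro-algebraic completion of $\pi_1$.

\subsubsection{Organization of the paper}

Section \ref{s2} constructs cell attachments of closed tensor dg-categories. Section \ref{s3} defines $T$, builds models of Tannakian dg-categories and proves Theorem \ref{A}. Section \ref{s4} proves Theorems \ref{B} and \ref{C}.

\subsubsection{Background}

The model structure, the finite rank version of $T$ and the argument of Lemma \ref{free} come from \cite{M1}. The induction over a Postnikov tower is Sullivan's, and a finite rank twisted version is in \cite{M2}. The idea of adjoining an indeterminate morphism to a closed category goes back to Lambek \cite{La}. Our avoidance of duals is in the spirit of Quillen's coalgebras. Lemma \ref{rep} adapts an argument of Watts \cite{Wa}. The correspondence between fiber functors and torsors is classical for affine group schemes \cite{DM}; see \cite{LP,Ke} for recent versions in other settings.

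\subsection{Notation and terminology}

Complexes are cochain complexes over $\Q$. They are non-negatively graded, except for mapping cones. For $n\geq0$, $S^n$ is $\Q$ in degree $n$, and $D^n$ is the acyclic complex with $\Q$ in degrees $n$ and $n+1$. We put $D^{-1}=0$. A map of complexes is a surjective quasi-isomorphism if and only if it has the right lifting property for all the maps $S^{n+1}\to D^n$, $n\geq-1$.

We write $V^S$ for the product of copies of $V$ indexed by a set $S$. Since $\kappa$ is a strong limit, $\kappa$-small vector spaces are closed under $\otimes$, $\Hom$ and $(-)^S$ for $\kappa$-small $S$. The nerve of a groupoid $\G$ is $B\G$. For model categories we follow \cite{Hov}.

\section{Cell attachments of closed tensor dg-categories}\label{s2}

\subsection{Preliminaries}

A \emph{closed tensor dg-category} \cite[Definition 2.1.1]{M1} is a small non-negatively graded dg-category with a symmetric monoidal structure $(\otimes,\one)$, an internal hom $\iHom$, chosen direct sums and a chosen zero object $\mathbf 0$. Morphisms preserve this structure strictly. We denote the resulting category by $\dgcl$. Its limits are those of the underlying dg-categories. An object concentrated in degree $0$ is a \emph{closed tensor category}; an example is the category $Z^0C=H^0C$ of closed morphisms of degree $0$ in any $C\in\dgcl$.

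\begin{thm}[{\cite[Theorem 2.3.2]{M1}}]
The category $\dgcl$ has a model structure whose weak equivalences are the quasi-equivalences. A morphism is a fibration if and only if it is surjective on complexes of morphisms and its $Z^0$ has the lifting property for isomorphisms.
\end{thm}

A trivial fibration is therefore surjective on objects, a surjective quasi-isomorphism on complexes of morphisms, and fully faithful on $Z^0$.

For a set $S$, let $W(S)$ be the set of formal words in $S\sqcup\{\one,\mathbf 0\}$ under $\otimes$, $\iHom$ and $\oplus$. Let $\Lambda$ be the set of infinite cardinals less than $\kappa$. Interpret $\lambda\in\Lambda$ as the vector space with basis $\lambda$, so that each word in $W(\Lambda)$ names a vector space. These words and the linear maps between them form a closed tensor category $\V$, equivalent to the category of $\kappa$-small vector spaces. The identity functor of $\V$ has only scalar endomorphisms, so its only monoidal automorphism is the identity.

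Let $\dgk$ be the category of objects of $\dgcl$ under $\V$, and put $\dgk_*=\dgk/\V$. Both have the induced model structures. A morphism $C\to\V$ in $\dgk$ is a \emph{fiber functor}. For $\kappa=\aleph_0$, $\V$ is the initial object $\mathit{Vect}$ of $\dgcl$, and we recover the categories of \cite{M1}.

For $C\in\dgk$, define a closed tensor category $R_C$ under $\V$ as follows. Its set of objects is $W(\Lambda\sqcup \mathrm{Ob}\,C)$. Each word evaluates to an object of $C$, and the morphisms between two words are those of $Z^0C$ between their values. Evaluation $R_C\to Z^0C$ is a morphism of $\dgk$ and an equivalence of categories.

\begin{lem}\label{free}
$R_C$ is cofibrant in $\dgk$.
\end{lem}
\begin{proof}
We lift a morphism out of $R_C$ through a trivial fibration. Choose lifts of the letters in $\mathrm{Ob}\,C$, and extend to words. Morphisms then lift uniquely, by full faithfulness on $Z^0$. Uniqueness shows that the lift preserves all the structure.
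\end{proof}

\subsection{Algebras over a closed tensor category}

Let $R$ be a closed tensor category. The $\Q$-linear functors from $R$ to complexes form a cocomplete closed symmetric monoidal category under Day convolution \cite{Day}. The functors $h^V=\Hom_R(V,-)$ satisfy $h^V\otimes h^W\cong h^{V\otimes W}$. Natural maps $A(U)\to B(U\otimes V)$ correspond by adjunction to natural maps $A(\iHom(V,W))\to B(W)$, so
\begin{equation}\label{day}
(A\otimes h^V)(W)\cong A(\iHom(V,W)).
\end{equation}

An \emph{$R$-algebra} is a commutative monoid for this product. Equivalently, it is a lax symmetric monoidal $\Q$-linear functor from $R$ to complexes. The initial $R$-algebra is $h^{\one}$. Quasi-isomorphisms are defined objectwise. For $f:V\to W$ and $a\in A(V)$ we write $fa$ for $A(f)(a)$.

A morphism $F:R\to D$ in $\dgcl$ gives an $R$-algebra $\Gamma_F=\Hom_D(\one,F(-))$. Conversely, an $R$-algebra $A$ gives a closed tensor dg-category $R[A]$ with the objects of $R$ and
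\[
\Hom_{R[A]}(V,W)=A(\iHom(V,W)).
\]
Indeed, $R$ is a symmetric monoidal closed category enriched over itself, and $R[A]$ is its change of enrichment along $A$. We have $R[h^{\one}]=R$, so there is a canonical morphism $R\to R[A]$.

\begin{lem}\label{univ}
Extensions of $F:R\to D$ to a morphism $R[A]\to D$ correspond bijectively to maps of $R$-algebras $\varphi:A\to\Gamma_F$. If $\varphi$ is a quasi-isomorphism and $R\to Z^0D$ is essentially surjective, the extension is a quasi-equivalence.
\end{lem}
\begin{proof}
Given $\varphi$, define the extension by
\[
A(\iHom(V,W))\xrightarrow{\varphi}\Hom_D(\one,\iHom(FV,FW))\cong\Hom_D(FV,FW).
\]
In any closed tensor dg-category, composition and the action of $\otimes$, $\iHom$ and $\oplus$ on morphisms can be written in terms of the lax monoidal functor $\Hom(\one,-)$ and the canonical maps between internal homs. The first is preserved by $\varphi$ and the second by $F$, so we obtain a morphism of $\dgcl$. The inverse construction restricts an extension to the complexes $\Hom(\one,V)$. The last assertion follows from the displayed formula.
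\end{proof}

Let $V\in R$, $n\geq-1$, and let $z\in A^{n+1}(V)$ be a cocycle. We define $A\langle x\rangle$ as the pushout of the map $\Sym(h^V\otimes S^{n+1})\to A$ given by $z$, along
\[
\Sym(h^V\otimes S^{n+1})\longrightarrow\Sym(h^V\otimes D^n).
\]
We say that $A\langle x\rangle$ is obtained by \emph{attaching a cell of degree $n$ with coefficient $V$} along $z$. Extensions of $\varphi:A\to B$ to $A\langle x\rangle$ correspond to elements $x\in B^n(V)$ with $dx=\varphi(z)$. If $n=-1$ and $V=\one$, then $A\langle x\rangle=A/zA$. If $n\geq0$, \eqref{day} gives an isomorphism of graded vector spaces
\begin{equation}\label{filt}
A\langle x\rangle(W)\cong\bigoplus_{j\geq0}A(\iHom(V^{\otimes j},W))_{\Sigma_j}[-nj],
\end{equation}
where the action of $\Sigma_j$ is twisted by the sign if $n$ is odd.

The partial sums in \eqref{filt} are subcomplexes, and the $j$-th subquotient is a natural direct summand of the complex $A(\iHom(V^{\otimes j},W))[-nj]$. For $n\geq1$ this filtration is finite in each degree. It follows that a quasi-isomorphism $A\to B$ induces a quasi-isomorphism $A\langle x\rangle\to B\langle x\rangle$ for $n\geq1$.

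\begin{lem}\label{cof}
If $A'$ is obtained from $A$ by a possibly transfinite sequence of cell attachments, then $R[A]\to R[A']$ is a cofibration.
\end{lem}
\begin{proof}
Let $p:D\to D'$ be a trivial fibration. By Lemma \ref{univ}, a lifting problem amounts to a lifting problem for $A\to A'$ against $\Gamma_F\to\Gamma_{pF}$, for some $F:R\to D$. The latter map is an objectwise surjective quasi-isomorphism, so we can lift one cell at a time.
\end{proof}

\section{The Sullivan--de Rham equivalence for arbitrary fundamental group}\label{s3}

\subsection{The de Rham functor}

Let $\nabla(m,*)$ be the algebra of rational polynomial forms on the $m$-simplex. For a simplicial set $K$, let $\Loc(K)$ be the closed tensor category of functors from the fundamental groupoid of $K$ to $\V$. Constant functors make it an object of $\dgk$. For $L\in\Loc(K)$ and a simplex $\sigma$, let $L(\sigma)$ be the value of $L$ at the initial vertex of $\sigma$. Transport along edges makes this a contravariant functor of $\sigma$. Put
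\[
\Omega^q(K;L)=\lim_\sigma\nabla(\dim\sigma,q)\otimes L(\sigma),\qquad
T(K)=\Loc(K)[\Omega(K;-)].
\]
Then $Z^0T(K)=\Loc(K)$ and $T(*)=\V$. For $\kappa=\aleph_0$, $T(K)$ is a full subcategory of Moriya's $T_{dR}(K)$, and the inclusion is a natural equivalence.

\begin{lem}\label{skeleta}
Let $X$ be a simplicial set. Let $B$ and $B'$ be contravariant functors from $\sset/X$ to complexes which send colimits to limits and monomorphisms to surjections. A natural map $B\to B'$ which is a quasi-isomorphism on every $\Delta^m\to X$ is a quasi-isomorphism on every $Y\to X$.
\end{lem}
\begin{proof}
The map $B(\mathrm{sk}_mY)\to B(\mathrm{sk}_{m-1}Y)$ is a pullback of a surjection $\prod B(\Delta^m)\to\prod B(\partial\Delta^m)$, and likewise for $B'$. Induction on $m$ proves the claim for $\dim Y\leq m$. For general $Y$, pass to the limit of these towers of surjections.
\end{proof}

The functor $\Omega(-;L)$ sends colimits to limits. The simplicial vector space $\nabla(*,q)$ is contractible \cite[\S1]{BG}, and hence so is $\nabla(*,q)\otimes W$ for any vector space $W$. Therefore forms extend from $\partial\Delta^m$ to $\Delta^m$, and $\Omega(-;L)$ sends monomorphisms to surjections. By the Poincar\'e lemma and Lemma \ref{skeleta}, integration is a natural quasi-isomorphism from $\Omega(K;L)$ to the normalized cochains with coefficients in $L$. Thus $H^*\Omega(K;L)=H^*(K;L)$.

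\begin{lem}\label{quillen}
The functor $T:\sset\to(\dgk)^{op}$ is left Quillen, with right adjoint $\Sp(C)_m=\Hom_{\dgk}(C,T(\Delta^m))$. It induces a Quillen pair between $\sset_*$ and $(\dgk_*)^{op}$.
\end{lem}
\begin{proof}
Both $\Loc$ and $\Omega$ send colimits to limits, which gives the adjunction. A weak equivalence induces an equivalence of fundamental groupoids and isomorphisms on cohomology with local coefficients. Hence $T$ sends it to a quasi-equivalence. For $K\subset K'$, restriction of forms is surjective. Isomorphisms of local systems on $K$ lift by transport of structure at the vertices of $K$. So $T(K')\to T(K)$ is a fibration. The pointed statement follows from $T(*)=\V$.
\end{proof}

Let $R\in\dgk$ be a closed tensor category. Let $\G$ be the groupoid of fiber functors of $R$ and monoidal natural isomorphisms. Such isomorphisms automatically respect $\iHom$ and $\oplus$, and they restrict to the identity on $\V$. So a morphism $R\to\Loc(Y)$ is the same as a functor from the fundamental groupoid of $Y$ to $\G$. That is,
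\[
\Sp(R)=B\G.
\]
For $Y\to B\G$, write $F_Y:R\to\Loc(Y)$ for the corresponding morphism, and $\Omega_Y=\Omega(Y;F_Y(-))$ for the resulting $R$-algebra. By Lemma \ref{univ}, lifts of $Y\to B\G$ to $\Sp R[A]$ are maps of $R$-algebras $A\to\Omega_Y$.

\begin{lem}[Hirsch lemma]\label{hirsch}
Let $A'=A\langle x\rangle$, where $x$ has degree $n\geq2$ and coefficient $V$. Let $X\subset\Sp R[A]$ be a simplicial subset, and let $X'$ be its inverse image in $\Sp R[A']$.\\
\textup{(1)} The map $X'\to X$ is a Kan fibration. Its fibers are Eilenberg--Mac\,Lane spaces in degree $n$, and their $n$-th homotopy groups form the local system $F_X(V)$.\\
\textup{(2)} If $A\to\Omega_X$ is a quasi-isomorphism, so is $A'\to\Omega_{X'}$.
\end{lem}
\begin{proof}
(1) The map is a fibration by Lemmas \ref{cof} and \ref{quillen}. The attaching cocycle has degree $n+1$, so it vanishes on vertices and edges. Over a vertex with underlying fiber functor $F$, the fiber is therefore $E(FV)$, where
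\[
E(U)=Z^n\nabla(*,*)\otimes U.
\]
This is a $K(U,n)$, by the Poincar\'e lemma and the contractibility of the $\nabla(*,q)$. The form $x$ restricts to the tautological cocycle $\iota$ on $E(FV)$, which represents the fundamental class. Over an edge, $x$ is a cocycle restricting to the fundamental classes at both ends. This identifies the monodromy.

(2) By \eqref{filt}, $A'\to\Omega_X\langle x\rangle$ is a quasi-isomorphism. So it suffices to show, for each $W\in R$ and $Y\to X$, that
\[
\theta_Y:\Omega_Y\langle x\rangle(W)\longrightarrow\Omega_{Y\times_XX'}(W)
\]
is a quasi-isomorphism. The sum \eqref{filt} is finite in each degree, so both sides satisfy the hypotheses of Lemma \ref{skeleta}. We may thus take $Y=\Delta^m$. Restriction to a vertex is a quasi-isomorphism on the left by \eqref{filt}, and on the right by (1). So we may take $Y$ to be a point.

Put $U=FV$ and $U'=FW$. Let $\mathcal S(U)$ be the free graded commutative algebra on $U$ placed in homological degree $n$. Then $\theta_Y$ is the map
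\[
\Hom(\mathcal S(U),U')\longrightarrow\Omega(E(U);U')
\]
which sends a homomorphism $f$ defined on words of length $j$ to $f(\iota^j)$. It is natural in the vector spaces $U$ and $U'$. We have $H^*(E(U);U')=\Hom(H_*(E(U);\Q),U')$. By the Yoneda lemma in $U'$, the map on cohomology is induced by a linear map
\[
H_*(E(U);\Q)\longrightarrow\mathcal S(U),
\]
natural in $U$. For finite dimensional $U$ this map is bijective, since $H^*(K(U,n);\Q)$ is the free graded commutative algebra on the coordinates of $\iota$. Both sides commute with filtered colimits in $U$, so it is bijective for all $U$.
\end{proof}

\subsection{Tannakian dg-categories and their models}

Let $G$ be a $\kappa$-small group, and let $\Rep(G)$ be the category of its $\kappa$-small rational representations. Put $P=\Q[G]$. Let $\varepsilon:P\to\one$ be the augmentation and $i:I\to P$ its kernel, and put $J=\iHom(P,\one)$. We use the following standard facts.
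\begin{itemize}
\item For every $V$, the module $P\otimes V$ is free and $\iHom(V,J)$ is injective.
\item We have $\Hom_G(V,J)=V^\vee$, so $V$ embeds in $J^S$ for some $\kappa$-small $S$.
\item The group of monoidal automorphisms of the forgetful functor is $G$. Indeed, $P$ represents that functor, so its endomorphisms are the elements of $\Q[G]$. The monoidal ones are the grouplike elements.
\end{itemize}

\begin{defi}
A $\Q$-linear functor $B$ from $\Rep(G)$ to complexes in degrees $\geq-1$ is \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(a)] For each short exact sequence $U\to V\to W$, the map from the cone of $B(U)\to B(V)$ to $B(W)$ is a quasi-isomorphism.
\item[(b)] The map $B(V^S)\to B(V)^S$ is a quasi-isomorphism for each $V$ and each $\kappa$-small $S$.
\item[(c)] Each $H^nB(V)$ is $\kappa$-small.
\end{itemize}
\end{defi}

These properties pass to quasi-isomorphic functors, shifts, cones, extensions and direct summands. They are also preserved by precomposition with $\iHom(U,-)$. By \eqref{filt}, attaching a cell of positive degree to an admissible algebra gives an admissible algebra.

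\begin{lem}\label{rep}
Let $B$ be admissible, and suppose $H^iB(J)=0$ for $i<n$. Then $H^iB=0$ for $i<n$, and $H^nB\cong\Hom_G(V_0,-)$ for some $V_0\in\Rep(G)$.
\end{lem}
\begin{proof}
If $H^{i-1}B=0$, then $H^iB$ is left exact by (a). If in addition $H^iB(J)=0$, then $H^iB=0$ by (b), since every module embeds in some $J^S$. Induction on $i$ gives the first claim and shows that $H=H^nB$ is left exact.

Choose a basis $S$ of $H(J)$, which is $\kappa$-small by (c). Let $u\in H(J^S)=H(J)^S$ be the tautological element. Let $S'$ be a basis of the $\kappa$-small vector space
\[
\{f\in\Hom_G(J^S,J)\mid fu=0\},
\]
and let $V_0$ be the kernel of the resulting map $J^S\to J^{S'}$. By (b) and left exactness, $u$ lies in $H(V_0)$. It defines a natural map $\eta:\Hom_G(V_0,-)\to H$.

The map $\eta_J$ is surjective, because the projections $V_0\to J$ send $u$ to the basis $S$. Suppose $g:V_0\to J$ satisfies $gu=0$. Since $J$ is injective, $g$ extends to some $f:J^S\to J$. Then $f$ is a linear combination of elements of $S'$, so $g=0$. Thus $\eta_J$ is bijective, and by (b) so is $\eta$ on every $\kappa$-small power of $J$. Every module is the kernel of a map between two such powers, so $\eta$ is an isomorphism.
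\end{proof}

\begin{defi}\label{tann}
An object $(C,\omega)$ of $\dgk_*$ is \emph{Tannakian} if it satisfies the following conditions.
\begin{itemize}
\item[(T1)] The group $G=\Aut(Z^0\omega)$ is $\kappa$-small, and the canonical functor $Z^0C\to\Rep(G)$ is an equivalence.
\item[(T2)] The functor $\Gamma=\Hom_C(\one,-)$ on $Z^0C$ is admissible.
\item[(T3)] $H^1\Gamma(J)=0$.
\end{itemize}
These objects form a full subcategory $\Tan$, which is stable under weak equivalences.
\end{defi}

Suppose $\kappa=\aleph_0$. Then $\Rep(G)$ is semisimple, so (a) and (b) are automatic. Each simple module is a summand of $J$, so (T3) says $H^1\Gamma=0$. Thus $\Tan$ is the category $\mathsf{Tan}^f$ of \cite{M1}.

\begin{prop}\label{TK}
If $K\in\sset_*^\kappa$, then $T(K)$ is Tannakian with group $\pi_1K$.
\end{prop}
\begin{proof}
Put $G=\pi_1K$. Condition (T1) follows from $\Loc(K)\simeq\Rep(G)$. The cochain complex of $K$ is exact in the coefficients and commutes with products, which gives (a) and (b).

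Let $\widetilde K$ be the universal covering. The Serre spectral sequences of its Postnikov tower show that each $H_q(\widetilde K;\Q)$ is $\kappa$-small. The group $H^p(G;W)$ is a subquotient of $W^{G^p}$. So (c) follows from the spectral sequence
\[
H^p\bigl(G;\Hom(H_q(\widetilde K;\Q),V)\bigr)\Longrightarrow H^{p+q}(K;V).
\]
Finally $H^*(K;J)=H^*(\widetilde K;\Q)$, which gives (T3).
\end{proof}

For the rest of this subsection, let $(C,\omega)$ be Tannakian with group $G$. Put $R=R_C$, and identify $R$ with $\Rep(G)$ through the equivalence of (T1). Define an $R$-algebra $A_1$ by attaching three cells to $h^{\one}$:
\begin{itemize}
\item a cell $y$ of degree $1$ with coefficient $I$, with $dy=0$;
\item a cell $s$ of degree $0$ with coefficient $P$, with $ds=iy$;
\item a cell of degree $-1$ with coefficient $\one$, along the cocycle $\varepsilon s-1$.
\end{itemize}

\begin{prop}\label{base}
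\textup{(1)} The unit $h^{\one}\to H^0A_1$ is an isomorphism, and $H^*A_1\cong H^*(G;-)$. The algebra $A_1$ is admissible.\\
\textup{(2)} Let $\G^{ex}\subset\G$ be the full subgroupoid of exact fiber functors. The map $\Sp R[A_1]\to B\G$ is a trivial fibration over $B\G^{ex}$.
\end{prop}
\begin{proof}
(1) Let $E$ be the chain complex $I\to P$ in homological degrees $1$ and $0$. After the first two attachments the algebra is
\[
\Sym(\Hom_G(E,-))=\bigoplus_{j\geq0}\Hom_G(\Sym^jE,-).
\]
The element $t=\varepsilon s$ lies in the summand $j=1$, and $A_1$ is the cokernel of multiplication by $t-1$. Hence
\[
A_1=\colim_j\Hom_G(\Sym^jE,-),
\]
where the transition maps are multiplication by $t$.

The degree $b$ term of $\Sym^jE$ is $\Sym^{j-b}P\otimes\bigwedge^bI$, which is projective for $j>b$. Therefore $A_1$ is an exact functor. Since $E$ is a resolution of $\one$ and the characteristic is $0$, each $\Sym^jE$ is also a resolution of $\one$. So $H^0\Hom_G(\Sym^jE,W)=W^G\cdot t^j$ for all $W$, and the higher cohomology vanishes for injective $W$. It follows that $H^*A_1$ is an effaceable $\delta$-functor with $H^0A_1(W)=W^G$. Hence it is group cohomology. Property (a) follows from exactness, and (b) and (c) hold for group cohomology.

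(2) For $Y\to B\G^{ex}$, the sequence $0\to\Omega_Y(I)\to\Omega_Y(P)\to\Omega_Y(\one)$ is exact. So a map $A_1\to\Omega_Y$ is the same as an element $s\in\Omega^0_Y(P)$ with $\varepsilon s=1$; the element $y$ is then determined. On $Y=\Delta^m$ there is a flat solution $s_0$, because the fiber functors are exact. Given a solution $s$ on $\partial\Delta^m$, the difference $s-s_0$ lies in $\Omega^0_{\partial\Delta^m}(I)$ and extends to $\Delta^m$. So $s$ extends.
\end{proof}

\begin{prop}\label{model}
There are modules $V_n\in R$ and $R$-algebras $A_n=A_{n-1}\langle x_n\rangle$, $n\geq2$, where $x_n$ has degree $n$ and coefficient $V_n$, together with a quasi-isomorphism from $M=\bigcup_nA_n$ to $\Gamma$. The induced morphism $R[M]\to C$ is a cofibrant replacement.
\end{prop}
\begin{proof}
We construct compatible maps $A_n\to\Gamma$ whose cones $\Phi_n$ satisfy $H^i\Phi_n=0$ for $i\leq n$. All the $A_n$ and $\Phi_n$ will be admissible. By Lemma \ref{rep}, it is enough to check the vanishing at $J$.

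Apply (a) to $I\to P\to\one$. The identity of $\one$ then lifts to a cocycle of degree $0$ in the cone of $\Gamma(I)\to\Gamma(P)$. This gives $y\in\Gamma^1(I)$ and $s\in\Gamma^0(P)$ with $dy=0$, $ds=iy$ and $\varepsilon s=1$, and hence a map $A_1\to\Gamma$. It is bijective on $H^0$. Also $H^iA_1(J)=0$ for $i>0$, and $H^1\Gamma(J)=0$. So $H^i\Phi_1(J)=0$ for $i\leq1$.

Let $n\geq2$. By Lemma \ref{rep}, $H^n\Phi_{n-1}\cong\Hom_G(V_n,-)$ for some $V_n\in R$. The universal class is represented by a cocycle $z\in A_{n-1}^{n+1}(V_n)$ and an element $\gamma\in\Gamma^n(V_n)$ such that $d\gamma$ is the image of $z$. Attach $x_n$ along $z$, and send $x_n$ to $\gamma$.

Put $N=A_n/A_{n-1}$. Since $2n\geq n+2$, \eqref{filt} gives
\[
H^iN(W)=H^{i-n}A_{n-1}(\iHom(V_n,W))\qquad(i\leq n+1).
\]
The algebras $A_{n-1}$ and $A_1$ have the same $H^0$ and $H^1$, because the quotient lies in degrees $\geq2$. Hence $H^iN=0$ for $i<n$, and $H^nN=\Hom_G(V_n,-)$. Moreover $H^{n+1}N(J)=0$, since $\iHom(V_n,J)$ is injective. Consider the exact sequence
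\[
\cdots\to H^iN\to H^i\Phi_{n-1}\to H^i\Phi_n\to H^{i+1}N\to\cdots.
\]
The map $H^nN\to H^n\Phi_{n-1}$ sends the identity of $V_n$ to the universal class, up to sign. So it is an isomorphism. It follows that $H^i\Phi_n(J)=0$ for $i\leq n$, which completes the induction.

Thus $M\to\Gamma$ is a quasi-isomorphism. The last assertion follows from Lemmas \ref{free}, \ref{univ} and \ref{cof}.
\end{proof}

\subsection{The equivalence theorem}

A pointed map from a connected simplicial set lands in the component of the base point. So Lemma \ref{quillen} gives an adjunction $(T,\RSp_0)$ between the homotopy category of pointed connected simplicial sets and $\Ho(\dgk_*)^{op}$.

\begin{prop}\label{counit}
Let $C$ be Tannakian, with model $R[M]$ as in Proposition \ref{model}, and put $X=\Sp_0R[M]$. Then $\pi_1X\cong G$, and $\pi_nX\cong V_n$ as $G$-modules for $n\geq2$. The adjunction morphism $R[M]\to T(X)$ is a quasi-equivalence.
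\end{prop}
\begin{proof}
Let $\G_0\subset\G^{ex}$ be the component of $\omega$, so that $B\G_0$ is a $K(G,1)$. Let $X_n$ be the inverse image of $B\G_0$ in $\Sp R[A_n]$. By Proposition \ref{base}, $X_1\to B\G_0$ is a trivial fibration. By Lemma \ref{hirsch}, $X_n\to X_{n-1}$ is a fibration with fiber $K(V_n,n)$ and monodromy $V_n$. So $\lim X_n$ is connected and has the stated homotopy groups. It is a union of components of $\Sp R[M]=\lim\Sp R[A_n]$, and hence equals $X$.

The functor $R\to\Loc(B\G_0)\simeq\Rep(G)$ is the canonical functor of (T1). So $R\to\Loc(X_1)$ and $R\to\Loc(X)$ are equivalences. The functors $A_1$ and $\Omega_{X_1}$ are admissible, by Propositions \ref{base} and \ref{TK}. The map $A_1\to\Omega_{X_1}$ is bijective on $H^0$, and neither side has higher cohomology at $J$. By Lemma \ref{rep} applied to its cone, it is a quasi-isomorphism.

By Lemma \ref{hirsch} and induction, $A_n\to\Omega_{X_n}$ is a quasi-isomorphism for every $n$. In degrees less than $n$, both $A_n\to M$ and $\Omega_{X_n}\to\Omega_X$ induce isomorphisms on cohomology. So $M\to\Omega_X$ is a quasi-isomorphism, and Lemma \ref{univ} finishes the proof.
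\end{proof}

\begin{thm}\label{main}
\textup{(1)} The functors $T$ and $\RSp_0$ are inverse equivalences between $\Ho(\sset_*^{\kappa\Q})$ and $\Ho(\Tan)^{op}$.\\
\textup{(2)} For $K\in\sset_*^\kappa$, the unit $K\to\RSp_0T(K)$ is a fiberwise rationalization.\\
\textup{(3)} In the model of Proposition \ref{model} for $C=T(K)$, the dg-category $R[A_1]$ is a model of $T(K(\pi_1K,1))$, and $V_n\cong\pi_n(K)\otimes\Q$ as $\pi_1K$-modules.
\end{thm}
\begin{proof}
We begin with (2). By Proposition \ref{TK}, $T(K)$ has a model $R[M]\to T(K)$. The unit is its adjoint $f:K\to X=\Sp_0R[M]$, and the model factors as
\[
R[M]\longrightarrow T(X)\xrightarrow{f^*}T(K).
\]
By Proposition \ref{counit}, $X\in\sset_*^{\kappa\Q}$ and $f^*$ is a quasi-equivalence. On $Z^0$ it gives an equivalence $\Rep(\pi_1X)\to\Rep(\pi_1K)$ compatible with the forgetful functors. Taking monoidal automorphisms of these functors shows that $\pi_1(f)$ is an isomorphism.

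Cohomology with coefficients in $J$ now gives $H^*(\widetilde X;\Q)\cong H^*(\widetilde K;\Q)$. So $\widetilde K\to\widetilde X$ is a rational homology equivalence of simply connected spaces. By the Whitehead--Serre theorem, $\pi_n(K)\otimes\Q\cong\pi_n(X)$ for $n\geq2$. This proves (2). Part (3) follows from this and from Proposition \ref{counit} and its proof.

By Propositions \ref{TK} and \ref{counit}, the adjunction restricts to the two subcategories in (1). Its unit is invertible there by (2), and its counit is invertible by Proposition \ref{counit}.
\end{proof}

\section{Base points and ranks}\label{s4}

\subsection{The unpointed theory}

In this subsection, brackets denote morphisms in $\Ho(\sset)$ or $\Ho(\dgk)$.

\begin{thm}\label{unpointed}
Let $K\in\sset_*^\kappa$ and $G=\pi_1K$.\\
\textup{(1)} The set $\pi_0\RSp\,T(K)$ is in bijection with the set of conjugacy classes of continuous homomorphisms from $\Gal(\overline\Q/\Q)$ to the discrete group $G$.\\
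\textup{(2)} Suppose $K$ is fiberwise rational. For every simplicial set $L$, the map $[L,K]\to[T(K),T(L)]$ is injective. Its image consists of the morphisms whose evaluation at each vertex of $L$ is the class of the fiber functor of $T(K)$. It is bijective for all $L$ if and only if $G$ is torsion-free.
\end{thm}
\begin{proof}
(1) We use the model $R[M]$ of $T(K)$. By Lemma \ref{hirsch}, $\Sp R[M]\to\Sp R[A_1]$ is a fibration with connected fibers. A vertex of $\Sp R[A_1]$ is a fiber functor $F$ with an element $s\in F(P)$ such that $\varepsilon s=1$. In particular $F(P)\neq0$.

Let $F$ be any fiber functor such that $D=F(P)$ is nonzero. For $V\in R$, let $V_u$ be the image of $\omega(V)$ under $\V\to R$. This is $V$ with the trivial action, and $F(V_u)=\omega(V)$. Consider the natural isomorphism
\[
\beta:V_u\otimes P\to V\otimes P,\qquad v\otimes g\mapsto gv\otimes g.
\]
It gives a natural isomorphism $F(\beta):\omega(V)\otimes D\cong F(V)\otimes D$. Hence $F$ is exact. Together with Proposition \ref{base}\,(2), this shows that $\pi_0\Sp R[M]=\pi_0\G^{ex}$.

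The coproduct of $P$ makes $D$ a nonzero cocommutative coalgebra, and $F(\beta)$ is an isomorphism of cofree $D$-comodules. A simple subcoalgebra of $D$ is dual to a number field. So $D\otimes E$ contains a grouplike element $e$ for some finite Galois extension $E/\Q$. In a cofree comodule $U\otimes D\otimes E$, the elements on which the coaction is $w\mapsto w\otimes e$ form a copy of $U\otimes E$. Restricting $F(\beta)$ to these elements gives a natural isomorphism
\[
\omega(V)\otimes E\cong F(V)\otimes E.
\]
It is obtained by applying $F$ to the action map $V_u\otimes P\to V$ and inserting $e$. Since $e$ is grouplike, it is monoidal. Thus $F$ is a form of $\omega$ which splits over $E$.

The monoidal automorphisms of $\omega\otimes E$ are the grouplike elements of $E[G]$. They form the group $G$, with trivial Galois action. By Galois descent, the forms of the monoidal functor $\omega$ which split over $E$ are classified by
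\[
H^1(\Gal(E/\Q),G)=\Hom(\Gal(E/\Q),G)/\text{conjugacy}.
\]
The form attached to $\rho$ is $F_\rho(V)=(\omega(V)\otimes E)^{\Gal(E/\Q)}$, where $\sigma$ acts by $\rho(\sigma)\otimes\sigma$.

It remains to see that each $F_\rho$ occurs in $\G^{ex}$. It is exact and preserves $\iHom$, as one checks after the finite extension to $E$. Its restriction to $\V$ is canonically the identity. For each letter $c\in\mathrm{Ob}\,T(K)$, choose an object of $\V$ isomorphic to $F_\rho(c)$. Extend these objects and isomorphisms to words, and define the functor on morphisms by conjugation. The result is a fiber functor isomorphic to $F_\rho$. Taking the union over $E$ proves (1).

(2) We have $[T(K),T(L)]=[L,\RSp\,T(K)]$. By Theorem \ref{main}, the unit identifies $K$ with the component of the base point. This gives injectivity and the description of the image. It also shows that the map is bijective for all $L$ exactly when $\RSp\,T(K)$ is connected. A continuous homomorphism as in (1) has finite image, and every cyclic group of prime order is a Galois group over $\Q$. So connectedness is equivalent to $G$ being torsion-free.
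\end{proof}

In the presence of torsion, the fiber functor can be needed even to determine the homotopy type.

\begin{exa}
Let $K$ be the Borel construction of the involution of $S^2\times S^2$ which exchanges the factors. Give a cofibrant model $C$ of $T(K)$ a fiber functor in the component corresponding to $\Q(\sqrt{-1})$. The result is again Tannakian with group $\Z/2$. By Theorem \ref{main}, it is a model of $T(K')$ for some $K'$, and $T(K)\cong T(K')$ in $\Ho(\dgk)$.

The new fiber functor sends the sign representation to $\Q\sqrt{-1}$. So the ring $H^*(\widetilde{K'};\Q)$ is obtained from $H^*(S^2\times S^2;\Q)$ by multiplying the products of two anti-invariant classes by $-1$. Let $a,b$ be the standard generators. The relations $(a+b)^2=2ab$ and $(a-b)^2=-2ab$ show that the cup product form changes from $\langle2,-2\rangle$ to $\langle2,2\rangle$. Hence $\widetilde K$ and $\widetilde{K'}$ have different rational homotopy types.
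\end{exa}

\subsection{Local systems of finite rank}

Now let $\kappa=\aleph_0$. Let $K$ be any pointed connected simplicial set, and put $G=\pi_1K$. Let $G^{\alg}=\lim H_i$ be the pro-algebraic completion of $G$ over $\Q$. The $H_i$ are the Zariski closures of the images of $G$ in its finite dimensional representations, and the transition maps are surjective. By Tannaka duality \cite{DM}, $G^{\alg}(\Q)$ is the group of monoidal automorphisms of the fiber functor $\omega$ of $\Loc(K)$.

The next lemma is essentially known from the theory of schematization \cite{To,Pr,M2}. We give a direct proof. For a commutative dg-algebra $B$, we write $\langle B\rangle=\Hom(B,\nabla(*,*))$.

\begin{lem}\label{finite}
The map induced on $\pi_1$ by $K\to\RSp_0T(K)$ is the canonical map $G\to G^{\alg}(\Q)$. If $G$ is finite, the universal covering of $\RSp_0T(K)$ is $\langle B\rangle$ for a cofibrant commutative dg-algebra $B$ with $H^*B\cong H^*(\widetilde K;\Q)$.
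\end{lem}
\begin{proof}
Put $R=R_{T(K)}$. The small object argument gives a quasi-isomorphism $M\to\Omega_K$, where $M$ is obtained from $h^{\one}$ by cell attachments. Then $R[M]$ is a cofibrant model of $T(K)$, and $\Sp R[M]\to B\G$ is a fibration. The $m$-simplices of its fiber over $\omega$ are the maps of $R$-algebras $M\to\nabla(m,*)\otimes\omega$.

As the $\omega(V)$ are finite dimensional, the functor $Y\mapsto Y\otimes\omega$ on complexes has a left adjoint $\omega_!$, with $\omega_!h^V=\omega(V)^\vee$. This left adjoint is symmetric monoidal, because $V\mapsto\omega(V)^\vee$ is. So the fiber is $\langle B\rangle$ with $B=\omega_!M$. The functor $\omega_!$ sends cell attachments to cofibrations of commutative dg-algebras \cite[\S4]{BG}, so $B$ is cofibrant.

Write the coordinate ring $\mathcal O$ of $G^{\alg}$ as the union of its finite dimensional subrepresentations $V_\alpha$. We have $\omega(V)^\vee=\Hom_G(V,\mathcal O)=\colim\Hom_G(V,V_\alpha)$. Therefore
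\[
B=\colim M(V_\alpha),\qquad H^*B=\colim H^*(K;V_\alpha).
\]
In degree $0$ this is $\Q$. A class in $H^1(K;V_\alpha)$ is an extension of $\one$ by $V_\alpha$. The inclusion $V_\alpha\subset\mathcal O$ extends over this extension, so the class dies in some larger $V_\beta$. Hence $H^1B=0$, and $\langle B\rangle$ is simply connected \cite[\S\S7--8]{BG}.

It follows that $\pi_1\Sp_0R[M]=\Aut(\omega)=G^{\alg}(\Q)$. The composite $K\to B\G$ records the monodromy of local systems, so it induces the canonical map. If $G$ is finite, then $\mathcal O=J$ and $H^*B=H^*(K;J)=H^*(\widetilde K;\Q)$.
\end{proof}

\begin{lem}\label{group}
If $G$ is finitely generated and $G\to G^{\alg}(\Q)$ is bijective, then $G$ is finite.
\end{lem}
\begin{proof}
Finite dimensional representations separate the elements of $G$. By Mal'cev's theorem on finitely generated linear groups, $G$ is residually finite. So there is no nontrivial homomorphism $\Q\to G$.

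The Lie algebras of the unipotent radicals of the $H_i$ form a surjective inverse system of finite dimensional vector spaces. Its limit surjects onto each term. A nonzero element of the limit would exponentiate to a nontrivial homomorphism $\Q\to G^{\alg}(\Q)$. Hence all the $H_i$ are reductive. So every finite dimensional representation of $G$ is semisimple, and remains so on subgroups of finite index.

Suppose an identity component $H_i^0$ has a nontrivial torus quotient. The inverse image $G'$ of $H_i^0$ in $G$ has finite index, is finitely generated, and has an infinite abelian quotient. So $G'$ surjects onto $\Z$ and has a non-semisimple representation of dimension $2$. Inducing it to $G$ gives a contradiction. Thus every $H_i^0$ is semisimple.

Fix $i$, and let $S$ be the simply connected covering of $H_i^0$. For $j\geq i$, a unique ideal of the Lie algebra of $H_j$ maps isomorphically onto that of $H_i$. These ideals give compatible homomorphisms $S\to H_j$, and hence a lift $S\to G^{\alg}$. So the image of $S(\Q)$ in $H_i(\Q)\subset GL_r(\Q)$ lies in the image of $G$. That image is contained in $GL_r(\Z[1/N])$ for some $N$.

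A simply connected semisimple group over $\Q$ satisfies weak approximation, and it is quasi-split over $\Q_p$ for almost all $p$ \cite[Theorems 7.8 and 6.7]{PR}. By the first property, the image of $S(\Q_p)$ lies in $GL_r(\Z_p)$ for all $p\nmid N$. If $S\neq1$, then by the second property $S$ contains an additive group over $\Q_p$ for almost all $p$. The image of that subgroup is unbounded. Hence $S=1$.

So each $H_i$ is finite, and $G\cong G^{\alg}(\Q)$ is a countable profinite group. Such a group is finite.
\end{proof}

\begin{thm}\label{sharp}
Let $\kappa=\aleph_0$, and suppose $\pi_1K$ is finitely generated. The unit $K\to\RSp_0T(K)$ is a fiberwise rationalization if and only if $K\in\sset_*^{\aleph_0}$.
\end{thm}
\begin{proof}
Sufficiency is Moriya's theorem, the case $\kappa=\aleph_0$ of Theorem \ref{main}. Conversely, suppose the unit is a fiberwise rationalization. By Lemmas \ref{finite} and \ref{group}, $G$ is finite.

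Suppose some $\pi_m(K)\otimes\Q$ has infinite dimension $\lambda$, and take $m$ minimal. By the Hurewicz theorem modulo groups of finite rank, $H_i(\widetilde K;\Q)$ is finite dimensional for $i<m$ and has dimension $\lambda$ for $i=m$. Let $\bigwedge U$ be the minimal model of the algebra $B$ of Lemma \ref{finite}. Its inductive construction shows that $U^i$ is finite dimensional for $i<m$, and that
\[
\dim U^m\geq\dim H^m(\widetilde K;\Q)=2^\lambda.
\]
But $\pi_m\langle B\rangle\cong(U^m)^\vee$ by \cite[\S8]{BG}. This has dimension greater than $\lambda$, so it is not isomorphic to $\pi_m(K)\otimes\Q$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} A.~K. Bousfield and V.~K.~A.~M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).
\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
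\bibitem{Day} B. Day, \emph{On closed categories of functors}, in Lecture Notes in Math. 137, Springer, 1970, 1--38.
\bibitem{DM} P. Deligne and J.~S. Milne, \emph{Tannakian categories}, in Lecture Notes in Math. 900, Springer, 1982, 101--228.
\bibitem{Go} P.~G. Goerss, \emph{Simplicial chains over a field and $p$-local homotopy theory}, Math. Z. 220 (1995), 523--544.
\bibitem{GHT} A. G\'omez-Tato, S. Halperin and D. Tanr\'e, \emph{Rational homotopy theory for non-simply connected spaces}, Trans. Amer. Math. Soc. 352 (2000), 1493--1525.
\bibitem{Hov} M. Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.
\bibitem{Iw} I. Iwanari, \emph{Tannaka duality and stable infinity-categories}, arXiv:1409.3321.
\bibitem{Ke} S. Keidar, \emph{Representability of Galois extensions}, arXiv:2611.19411.
\bibitem{La} J. Lambek, \emph{Functional completeness of cartesian categories}, Ann. Math. Logic 6 (1974), 259--292.
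\bibitem{LP} J. Lee and J.-S. Park, \emph{Prekosmic Grothendieck/Galois categories}, arXiv:2610.25143.
\bibitem{M1} S. Moriya, \emph{Rational homotopy theory and differential graded category}, J. Pure Appl. Algebra 214 (2010), 422--439; arXiv:0810.0808.
\bibitem{M2} S. Moriya, \emph{The de Rham homotopy theory and differential graded category}, Math. Z. 271 (2012), 961--1010; arXiv:0912.4844.
\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{Pr} J.~P. Pridham, \emph{Pro-algebraic homotopy types}, Proc. London Math. Soc. 97 (2008), 273--338.
\bibitem{Qu} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.
\bibitem{RR} G. Raptis and M. Rivera, \emph{The simplicial coalgebra of chains under three different notions of weak equivalence}, arXiv:2206.06335.
\bibitem{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.
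\bibitem{To} B. To\"en, \emph{Champs affines}, Selecta Math. 12 (2006), 39--135.
\bibitem{Wa} C.~E. Watts, \emph{Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. 11 (1960), 5--8.
\end{thebibliography}

\end{document}
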